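\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\HH{{\mathcal H}}
\def\cS{{\mathcal S}}
\def\cR{{\mathcal R}}
\def\ii{{\rm i}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Borisov's theorem on Wronskians]
{A short proof of Borisov's theorem on Wronskians of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Borisov, certain Wronskians of weight one Eisenstein
series span the same space as the weight four eigenforms whose
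$L$-function does not vanish at the center. We prove this at every level
by one unfolding and one application of Stokes's theorem.
\end{abstract}

\maketitle

\section{Introduction}
Let $l$ be a positive integer and let $\cS_4(l)$ be the space of cusp
forms of weight four for $\Gamma_1(l)$. By a Hecke eigenform we mean a
common eigenvector $f\in\cS_4(l)$ of the operators $T_n$ with
$\gcd(n,l)=1$, so that lifts of newforms of lower level are included.
It is said to be of analytic rank zero when $L(f,2)\neq 0$.

Attach to each nonzero $a\in\ZZ/l\ZZ$ the weight one Eisenstein series
$$
s_a(\tau)=\frac12-\Big\{\frac al\Big\}
+\sum_{\substack{d,k>0\\ d\equiv a\bmod l}}q^{dk}
-\sum_{\substack{d,k>0\\ d\equiv -a\bmod l}}q^{dk},
$$
and put $s_0=0$. Borisov and Gunnells \cite{BG} related products of two
such series to the eigenforms of rank zero in weight two. Borisov
\cite[Theorem 6.5]{Borisov} then found the following counterpart for the
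Wronskian $W(F,G)=G\,\partial_\tau F-F\,\partial_\tau G$.

\smallskip
\noindent
{\bf Theorem \ref{main}.}
Let $l>1$. The Wronskians $W(s_a,s_b)$ with $a,b\in\ZZ/l\ZZ$ and the
Hecke eigenforms of analytic rank zero span the same subspace of
$\cS_4(l)$.

\smallskip

The proof in \cite{Borisov} builds a duality map on modular symbols of
weight four and a map from these symbols to quasimodular forms, and then
computes their composition on $q$-expansions. It relies on Shokurov's
perfect pairing, Merel's formula for Hecke operators, and long
calculations along the Euclidean algorithm. We know of no other complete
proof. An approach by the Rankin--Selberg method is suggested in
\cite{Borisov} but not carried out. For products of Eisenstein series,
Dickson and Neururer \cite{DN} take that approach, with modular symbols
and a restriction on the level, and Branchereau \cite{Branchereau} treats
weight two by a theta lift.

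Our argument has two steps. First, the Wronskian of $(m\tau+n)^{-1}$ and
$(m'\tau+n')^{-1}$ equals
$$
-\frac{mn'-m'n}{(m\tau+n)^2(m'\tau+n')^2},
$$
so $W(s_a,s_b)$ is a regularized sum over nonsingular integer matrices.
When we pair it with a cusp form $f$ and unfold, the matrices of
determinant $\pm N$ produce the adjoint of $T_N$. If $f$ has real
coefficients and $\gcd(a,b,l)=1$, the result is a constant times
$$
\Im\int_0^{\ii\infty}\big((\rho^*f)|\gamma^{-1}\big)(\tau)\,\tau\,d\tau,
\qquad \rho=\sum_{N>0}N^{-s}T_N\Big|_{s=2},
$$
where $\gamma\in SL_2(\ZZ)$ has first column $(a,b)$ modulo $l$. Second,
Stokes's theorem on an ideal triangle shows that these numbers vanish for
all $\gamma$ only if $\rho^*f=0$. So these Wronskians span the image of
$\rho$, which is easy to describe in terms of central values.

The two steps occupy Sections \ref{sec.unfold} and \ref{sec.periods}.
Section \ref{sec.prelim} contains classical material, and Section
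\ref{sec.main} takes care of old forms. We assume only the textbook theory
of Hecke operators, $L$-functions and newforms. In particular we use
neither modular symbols nor the Eichler--Shimura isomorphism, and no
result of \cite{Borisov} or \cite{BG}.

Several of the ideas are borrowed. The operator $\rho$, and the passage
from its image to the theorem, come from \cite{BG} and \cite{Borisov}.
The closest precedent for the first step is
\cite[Proposition 2.5]{KMR}, where Khuri-Makdisi and Raji unfold a product
of two Eisenstein series along both sums and obtain periods through the
kernel of Cohen described in \cite{KZ}. In level one and in the range of
absolute convergence, Diamantis and O'Sullivan \cite{DO} write
Rankin--Cohen brackets as sums over matrices weighted by a power of the
determinant, and relate them to Hecke translates of that kernel. The
sources of the second step are given in Remark \ref{history}. What we add
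is the direct proof of Proposition \ref{detect}, and the observation that
together with the unfolding it gives the whole theorem.

\smallskip
{\bf Notations.} We write $\tau=x+\ii y$ for a point of the upper
half-plane $\HH$, and put $q=e^{2\pi\ii\tau}$ and $\Gamma=\Gamma_1(l)$.
The level $l=1$ is allowed throughout. If $M$ has positive determinant and
bottom row $(c,d)$, then $j(M,\tau)=c\tau+d$ and
$(h|M)(\tau)=(\det M)^2j(M,\tau)^{-4}h(M\tau)$. A cusp form with no level
specified has weight four and belongs to some congruence subgroup. Its
\emph{central period} is
$$
\Lambda(h)=\int_0^{\ii\infty}h(\tau)\,\tau\,d\tau .
$$
A function on $\HH$ has moderate growth if it is $O(y^A+y^{-A})$ for some
$A$. The Petersson product $(f,g)$ is
$\iint_{\Gamma\backslash\HH}f\bar g\,y^2dx\,dy$, divided by two if
$-1\in\Gamma$. It converges absolutely whenever $f\in\cS_4(l)$ and $g$ is
a continuous function of moderate growth with $g|\gamma=g$ for
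$\gamma\in\Gamma$. A star on an operator denotes its adjoint.

\section{Eisenstein series and Hecke operators}\label{sec.prelim}
This section records two classical analytic continuations, with their
short proofs. For $\Re s>\frac12$ let
$$
E_a(\tau,s)=y^s\sum_{\substack{(m,n)\in\ZZ^2\setminus\{0\}\\
m\equiv a\bmod l}}\frac1{(m\tau+n)\,|m\tau+n|^{2s}} .
$$
This series transforms with weight one under $\Gamma$.

\begin{proposition}[Hecke]\label{hecke}
The functions $E_a$ and $\partial_\tau E_a$ continue holomorphically in
$s$ to $\Re s>-\frac12$. They have moderate growth, locally uniformly in
$s$, and $E_a(\tau,0)=-2\pi\ii\,s_a(\tau)$.
\end{proposition}

\begin{proof}
The summand is odd in $(m,n)$, so $E_0=0$. Let $0<a<l$ and put
$\phi(z)=z^{-1}|z|^{-2s}$. For nonreal $z$ the Euler--Maclaurin formula
reads
$$
\sum_{n\in\ZZ}\phi(z+n)=\int_\RR\phi(z+t)\,dt+r_s(z),\quad
r_s(z)=-\frac12\int_\RR B_2(\{t\})\,\partial_t^2\phi(z+t)\,dt,
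$$
where $B_2$ is the Bernoulli polynomial. Take $z=m\tau$ and sum over $m$
to get
\begin{equation}\label{EM}
y^{-s}E_a(\tau,s)=-\ii\,y^{-2s}Z(2s)\int_\RR\frac{dt}{(1+t^2)^{1+s}}
+\sum_{m\equiv a\bmod l}r_s(m\tau).
\end{equation}
Here $Z(s)=\sum_{m\equiv a}\sgn(m)|m|^{-s}
=l^{-s}\big(\zeta(s,\frac al)-\zeta(s,1-\frac al)\big)$ is entire, and
$Z(0)=1-\frac{2a}l$. For $\sigma=\Re s>-\frac12$ we have
$r_s(z)=O(|\Im z|^{-2-2\sigma})$, and the first derivatives of $r_s$ are
$O(|\Im z|^{-3-2\sigma})$. Hence \eqref{EM} and its termwise derivative
give the continuation and the bounds. The value at $s=0$ follows because
$r_0$ is odd and
$r_0(z)=\pi\cot\pi z+\pi\ii=-2\pi\ii\sum_{k>0}e^{2\pi\ii kz}$ on $\HH$.
\end{proof}

Thus $s_a$ is a modular form of weight one for $\Gamma$. For smooth
functions $F,G,u$ one has $W(uF,uG)=u^2W(F,G)$. Consequently
$W(F,G)|\gamma=W(F|_1\gamma,G|_1\gamma)$ for $\gamma\in SL_2(\ZZ)$, where
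$|_1$ is the action in weight one. Since differentiation kills the
constant term at each cusp, $W(s_a,s_b)\in\cS_4(l)$.

Let $\Delta_n$ be the set of integer matrices of determinant $n$ whose
first column is $(1,0)$ modulo $l$. The Hecke operators on $\cS_4(l)$ and
their adjoints are given for all $n>0$ by
\begin{equation}\label{Tn}
T_nf=n\sum_{M\in\Gamma\backslash\Delta_n}f|M,\qquad
T_n^*f=n\sum_{M\in\Delta_n/\Gamma}f|M^{-1}.
\end{equation}
The $T_n$ commute with each other, and $c_1(T_nf)=c_n(f)$, where $c_n$
denotes the coefficient of $q^n$. The series
$L(f,s)=\sum c_n(f)n^{-s}$ converges absolutely for $\Re s>3$ and extends
to an entire function. See \cite[Chapter VII]{Lang} and
\cite[Chapter 5]{DS} for these facts.

\begin{proposition}\label{rho}
The series of operators $\rho_s=\sum_{n>0}n^{-s}T_n$ on $\cS_4(l)$
converges absolutely for $\Re s>3$ and extends to an entire function of
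$s$. For all $s$,
$$
\rho_sf=\sum_{m>0}L(T_mf,s)\,q^m .
$$
\end{proposition}

\begin{proof}
We have $c_m(T_nf)=c_1(T_mT_nf)=c_n(T_mf)$, and finitely many of the $c_m$
serve as coordinates on $\cS_4(l)$.
\end{proof}

We put $\rho=\rho_2$. This is, up to a scalar, the map called $\rho$ in
\cite{Borisov}.

Finally, for a function $h$ on $\HH$ let
$h^c(\tau)=\overline{h(-\bar\tau)}$. On $q$-series this conjugates the
coefficients. We have $(h|M)^c=h^c|M'$, where $M'$ is $M$ with its
off-diagonal entries negated. The map $M\mapsto M'$ preserves $\Gamma$
and $\Delta_n$. Therefore $f\mapsto f^c$ preserves $\cS_4(l)$, satisfies
$(f^c,g^c)=\overline{(f,g)}$, and commutes with $T_n$, $\rho$ and
$\rho^*$.

\section{Unfolding the Wronskian}\label{sec.unfold}
Here we compute the Petersson product of a cusp form with
$w_{a,b}=\frac1{2\pi\ii}W(s_a,s_b)$. The normalization makes the Fourier
coefficients of $w_{a,b}$ rational.

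\begin{proposition}\label{unfold}
Let $\gamma\in SL_2(\ZZ)$ have first column $(a,b)$ modulo $l$, and let
$f\in\cS_4(l)$ satisfy $f^c=f$. Then
$$
(f,w_{a,b})=-\frac1{8\pi^2}\,
\Im\,\Lambda\big((\rho^*f)|\gamma^{-1}\big).
$$
\end{proposition}

\begin{proof}
Put $W_s=W(E_a(\cdot,s),E_b(\cdot,s))$, and suppose first that $s$ is real
and greater than $\frac12$. Write $\lambda=m\tau+n$ and
$\lambda'=m'\tau+n'$. Since
$\partial_\tau(\lambda^{-1}|\lambda|^{-2s})
=-(1+s)m\lambda^{-2}|\lambda|^{-2s}$ and
$m\lambda'-m'\lambda=mn'-m'n$, we have
\begin{equation}\label{double}
W_s=-(1+s)\sum_M
\frac{y^{2s}\det M}{(\lambda\lambda')^2\,|\lambda\lambda'|^{2s}},
\qquad M=\begin{pmatrix}m&n\\ m'&n'\end{pmatrix}.
\end{equation}
The sum is over the nonsingular integer matrices with first column $(a,b)$
modulo $l$. As $y|\det M|\leq|\lambda\lambda'|$, the sum of the absolute
values of its terms is at most
$y^{2s-1}\big(\sum_{(m,n)\neq0}|\lambda|^{-1-2s}\big)^2$. This has
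moderate growth, which justifies the unfolding and the changes of order
below.

Let $F_s$ be the part of the sum $\sum_M$ in \eqref{double} where
$\det M>0$. Negating the second column of $M$ shows that the remaining
part is $-F_s^c$. Since $f^c=f$, we obtain
\begin{equation}\label{imag}
(f,W_s)=-2\ii(1+s)\,\Im\,(f,F_s).
\end{equation}

Put $K_s(\tau)=\tau^{-2}(y/|\tau|)^{2s}$. The matrices of determinant
$N>0$ in \eqref{double} form the set $\gamma\Delta_N$, and the term of
such a matrix $M$ equals $N^{-1-2s}K_s|M$. The group $\Gamma$ acts freely
on $\Delta_N$ from the right, so unfolding gives
\begin{equation}\label{unfolded}
(f,F_s)=\sum_{N>0}N^{-1-2s}\sum_{M\in\Delta_N/\Gamma}
\iint_\HH(f|M^{-1}\gamma^{-1})\,\overline{K_s}\,y^2dx\,dy .
\end{equation}
For any cusp form $h$, polar coordinates give
$$
\iint_\HH h\,\overline{K_s}\,y^2dx\,dy
=\int_0^\pi(\sin\theta)^{2+2s}
\int_0^\infty h(re^{\ii\theta})\,e^{2\ii\theta}r\,dr\,d\theta
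=\beta(s)\Lambda(h),
$$
where $\beta(s)=\int_0^\pi(\sin\theta)^{2+2s}d\theta$. Indeed, the inner
integral is that of $h(\tau)\tau\,d\tau$ along a ray. It is independent of
the ray by Cauchy's theorem, because $h$ decays exponentially at $0$ and
$\infty$ in the sector between two rays. Combining this with \eqref{Tn},
\eqref{imag} and \eqref{unfolded}, we find
$$
(f,W_s)=-2\ii(1+s)\beta(s)\,
\Im\,\Lambda\big((\rho_{2+2s}^*f)|\gamma^{-1}\big).
$$
By Propositions \ref{hecke} and \ref{rho}, both sides are real-analytic on
the interval $s>-\frac12$. We may therefore set $s=0$, where
$\beta(0)=\frac\pi2$ and $W_0=-8\pi^3\ii\,w_{a,b}$.
\end{proof}

\section{Central periods in weight four}\label{sec.periods}
In this section we show that the numbers $\Im\,\Lambda(f|\gamma)$
determine $f$. Weight four enters through two facts about binary quadratic
forms: their values at three pairwise independent vectors can be
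prescribed in exactly one way, and a form that vanishes on both axes is a
multiple of $XY$.

\begin{definition}
A \emph{primitive} of a cusp form $h$ is a map $\tau\mapsto Q_\tau$ from
$\HH$ to real binary quadratic forms such that, for all real $X$ and $Y$,
$$
dQ_\tau(X,Y)=\Re\big(h(\tau)(X-\tau Y)^2d\tau\big).
$$
\end{definition}

The right side is closed, so a primitive exists and is unique up to a
constant form. For $\gamma\in SL_2(\ZZ)$, acting by $\gamma$ on both
$\tau$ and the column $(X,Y)$ divides $X-\tau Y$ by $j(\gamma,\tau)$.
Hence $Q_{\gamma\tau}\circ\gamma$ is a primitive of $h|\gamma$.

\begin{proposition}\label{detect}
If $f\in\cS_4(l)$ and $\Lambda(f|\gamma)$ is real for all
$\gamma\in SL_2(\ZZ)$, then $f=0$.
\end{proposition}

\begin{proof}
Let $h$ be a cusp form and let $D$ be an ideal triangle with vertices in
$\PP^1(\QQ)$. As $\tau$ tends within $D$ to a vertex $\alpha=(X:Y)$, any
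primitive $Q_\tau$ has a limit $Q_\alpha$. To see this, move $\alpha$ to
$\infty$ by $SL_2(\ZZ)$; there the triangle is a vertical strip and cusp
forms decay exponentially. By the first fact above, exactly one primitive
satisfies $Q_\alpha(X,Y)=0$ at all three vertices. Using this primitive,
set
$$
\omega_{h,D}=\Im\big(h(\tau)\,Q_\tau(\tau,1)\,d\tau\big).
$$
Uniqueness and the transformation rule for primitives give
\begin{equation}\label{natural}
\gamma^*\omega_{h,\gamma D}=\omega_{h|\gamma,D}
\qquad\text{for }\gamma\in SL_2(\ZZ).
\end{equation}
The $\bar\tau$-derivative of $Q_\tau(\tau,1)$ is
$\frac12\overline{h(\tau)}(\tau-\bar\tau)^2=-2y^2\overline{h(\tau)}$, and
so
$$
d\omega_{h,D}=-4|h|^2y^2\,dx\wedge dy .
$$

Now let $D$ have vertices $0,\infty,-1$, and put
$I(h)=\int_0^{\ii\infty}\omega_{h,D}$. The matrix
$U=\left(\begin{smallmatrix}-1&-1\\1&0\end{smallmatrix}\right)$ permutes
the oriented sides of $D$ cyclically. Stokes's theorem applies to $D$,
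again by the exponential decay at the vertices, and with \eqref{natural}
it yields
\begin{equation}\label{three}
I(h)+I(h|U)+I(h|U^2)=-4\iint_D|h|^2y^2\,dx\,dy .
\end{equation}
The matrix $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$
reverses the side from $0$ to $\infty$, which $D$ shares with $SD$. The
primitives of $h$ attached to $D$ and $SD$ differ by a constant real form
that vanishes at $(0:1)$ and $(1:0)$. By the second fact it is
$\kappa XY$ for some $\kappa=\kappa(h)\in\RR$. Thus \eqref{natural} gives
\begin{equation}\label{two}
I(h)+I(h|S)=\int_0^{\ii\infty}(\omega_{h,D}-\omega_{h,SD})
=\kappa(h)\,\Im\,\Lambda(h).
\end{equation}

Take $h=f|\gamma$ and sum over the finite set
$\Gamma\backslash SL_2(\ZZ)$, which $S$ and $U$ permute. By \eqref{two}
and the hypothesis, $\sum_\gamma I(f|\gamma)=0$. So the nonnegative
integrals in \eqref{three} add up to zero, and $f=0$.
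\end{proof}

\begin{remark}\label{history}
The statement of Proposition \ref{detect} also follows from
\cite[Proposition 2.2]{Borisov} and the Eichler--Shimura isomorphism.
Applying Stokes's theorem to an Eichler integral is the usual route to
Haberland's formula, see \cite{KZ} and \cite{PP}, and the triangle $D$ is
used for that purpose in \cite[Theorem 3.4]{Borisov}. We normalize the
primitive at all three vertices rather than at one base point, and this is
why the two noncentral periods never appear. The normalization was
suggested by the shear coordinates of Thurston and Penner, see
\cite{Wolpert}: the number $\kappa(h)$ plays the role of an infinitesimal
shear between $D$ and $SD$.
\end{remark}

\begin{corollary}\label{image}
The forms $W(s_a,s_b)$ with $\gcd(a,b,l)=1$ span the image of $\rho$.
\end{corollary}

\begin{proof}
We must show that the orthogonal complement of these forms is
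$\ker\rho^*$. Both spaces are stable under $f\mapsto f^c$, so it is enough
to compare their elements with $f^c=f$. The pairs $(a,b)$ in question are
exactly the reductions of first columns of matrices in $SL_2(\ZZ)$. By
Proposition \ref{unfold}, $f$ is orthogonal to the corresponding
Wronskians if and only if $\Lambda((\rho^*f)|\gamma)$ is real for all
$\gamma\in SL_2(\ZZ)$. By Proposition \ref{detect}, this is equivalent to
$\rho^*f=0$.
\end{proof}

\section{Eigenforms of rank zero}\label{sec.main}
It remains to pass from the image of $\rho$ to eigenforms, which we do
along the lines of \cite[Section 6]{Borisov}. We use the main theorem on
newforms, see \cite[Section 5.8]{DS} and \cite[Section 4.6]{Miyake}:
$\cS_4(l)$ is the direct sum of the joint eigenspaces $V_g$ of the $T_n$
with $\gcd(n,l)=1$, where $g$ runs over the normalized newforms of levels
$m\mid l$, and $V_g$ has the basis $g(k\tau)$, $k\mid\frac lm$.

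Let $\cR(l)$ be the span of the Hecke eigenforms of analytic rank zero.
The $L$-function of $g(k\tau)$ is $k^{-s}L(g,s)$. Hence $L(\cdot,2)$
vanishes on all of $V_g$ if $L(g,2)=0$, and on no $g(k\tau)$ otherwise.
So $\cR(l)$ is the sum of the $V_g$ with $L(g,2)\neq0$.

\begin{proposition}\label{sandwich}
The image of $\rho$ lies in $\cR(l)$. It contains every newform $g$ of
level exactly $l$ with $L(g,2)\neq0$.
\end{proposition}

\begin{proof}
Since Hecke operators commute, $V_g$ is stable under every $T_n$, and thus
under $\rho$. If $L(g,2)=0$, the formula of Proposition \ref{rho} shows
that $\rho$ kills $V_g$. If $g$ has level $l$, then $V_g$ is a line, so
$T_ng=c_n(g)g$ for all $n$ and $\rho g=L(g,2)g$.
\end{proof}

\begin{theorem}\label{main}
Let $l>1$. The Wronskians $W(s_a,s_b)$ with $a,b\in\ZZ/l\ZZ$ and the
Hecke eigenforms of analytic rank zero span the same subspace of
$\cS_4(l)$.
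\end{theorem}

\begin{proof}
Indicate the level by a superscript. For $k>0$ and $m\mid l$ we have
\begin{equation}\label{levels}
w^{(km)}_{ka,kb}(\tau)=k\,w^{(m)}_{a,b}(k\tau),\qquad
s_a^{(m)}=\sum_{\substack{a'\in\ZZ/l\ZZ\\ a'\equiv a\bmod m}}s_{a'}^{(l)}.
\end{equation}
The first identity holds because $s^{(km)}_{ka}(\tau)$ and
$s^{(m)}_a(k\tau)$ have the same $q$-expansion. The second is clear for
the series $E_a$, and follows for $s_a$ by Proposition \ref{hecke}.

Every pair of residues modulo $l$ can be written as $(ka,kb)$ with $l=km$
and $\gcd(a,b,m)=1$. Corollary \ref{image} and Proposition \ref{sandwich}
at level $m$ give $w^{(m)}_{a,b}\in\cR(m)$. The substitution
$\tau\mapsto k\tau$ takes $\cR(m)$ into $\cR(l)$, so
$w^{(l)}_{ka,kb}\in\cR(l)$.

Conversely, $\cR(l)$ is spanned by forms $g(k\tau)$, where $g$ is a
newform of level $m$ with $L(g,2)\neq0$ and $km\mid l$. By the same two
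results, $g$ is a combination of the $w^{(m)}_{a,b}$. By the first
identity in \eqref{levels}, $g(k\tau)$ is a combination of Wronskians of
level $km$. By the second and bilinearity, each of these is a sum of
Wronskians of level $l$.
\end{proof}

The version for $\Gamma_0(l)$ given in \cite{Borisov} follows by
averaging.

\begin{corollary}
The sums $\sum_{u\in(\ZZ/l\ZZ)^*}W(s_{ua},s_{ub})$ with
$a,b\in\ZZ/l\ZZ$ span the same space as the weight four Hecke eigenforms
for $\Gamma_0(l)$ of analytic rank zero.
\end{corollary}

\begin{proof}
If $\gamma\in\Gamma_0(l)$ has upper left entry $u$, then
$E_a|_1\gamma=E_{ua}$. So these sums span the $\Gamma_0(l)$-invariants of
$\cR(l)$. The group $\Gamma_0(l)$ acts on $V_g$ by the character of $g$,
so the invariants are the sum of those $V_g\subseteq\cR(l)$ whose
character is trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Borisov} L.~A.~Borisov, \emph{On Wronskians of weight one
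Eisenstein series}, arXiv:math/0503003.

\bibitem{BG} L.~A.~Borisov, P.~E.~Gunnells, \emph{Toric modular forms and
nonvanishing of $L$-functions}, J. Reine Angew. Math. {\bf 539} (2001),
149--165.

\bibitem{Branchereau} R.~Branchereau, \emph{Theta correspondence and the
Borisov--Gunnells relations}, arXiv:2602.01473.

\bibitem{DO} N.~Diamantis, C.~O'Sullivan, \emph{Kernels for products of
$L$-functions}, Algebra Number Theory {\bf 7} (2013), 1883--1917.

\bibitem{DS} F.~Diamond, J.~Shurman, \emph{A first course in modular
forms}, Graduate Texts in Mathematics 228, Springer, 2005.

\bibitem{DN} M.~Dickson, M.~Neururer, \emph{Products of Eisenstein series
and Fourier expansions of modular forms at cusps}, arXiv:1603.00774.

\bibitem{KMR} K.~Khuri-Makdisi, W.~Raji, \emph{Periods of modular forms
and identities between Eisenstein series}, Math. Ann. {\bf 367} (2017),
165--183; arXiv:1402.1854.

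\bibitem{KZ} W.~Kohnen, D.~Zagier, \emph{Modular forms with rational
periods}, in: Modular forms (Durham, 1983), Horwood, 1984, 197--249.

\bibitem{Lang} S.~Lang, \emph{Introduction to modular forms}, Springer,
1976.

\bibitem{Miyake} T.~Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem{PP} V.~Pa\c{s}ol, A.~A.~Popa, \emph{Modular forms and period
polynomials}, arXiv:1202.5802.

\bibitem{Wolpert} S.~A.~Wolpert, \emph{Products of twists,
geodesic-lengths and Thurston shears}, arXiv:1303.0199.

\end{thebibliography}

\end{document}
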